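\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\bfv}{\mathbf{v}}
\newcommand{\bfw}{\mathbf{w}}
\newcommand{\bfA}{\mathbf{A}}
\newcommand{\bfC}{\mathbf{C}}
\newcommand{\bfM}{\mathbf{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\kb}{\mathfrak{b}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\rT}{\mathrm{T}}
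\newcommand{\mm}{\mathsf{m}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\ad}{\mathrm{ad}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\hd}{h}
\DeclareMathOperator{\tl}{t}

\title{The Weyl group action on DKS type varieties\\ via complementary minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Wang's theorem that the Weyl group acts on a DKS type variety. A simple reflection exchanges complementary minors in the coordinate ring, and the braid relation comes down to two expansions of one determinant. The proof works for every quiver without edge loops. We also reprove Wang's comparison with the quasi-classical Gelfand--Graev action.
\end{abstract}

\section{Introduction}

\subsection{Backgrounds.}
Let $G$ be a complex connected semi-simple group with a maximal unipotent subgroup $U$. Ginzburg and Riche \cite{GR} found an action of the Weyl group on the affinization $(\rT^*(G/U))_{\aff}$. Ginzburg and Kazhdan \cite{GK} gave a second construction of it, under the name \emph{quasi-classical Gelfand--Graev action}.

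For $G=\SL_{n+1}$, Dancer, Kirwan and Swann \cite{DKS} obtained the same variety as the Hamiltonian reduction of a space of quiver representations by a product of special linear groups. Such reductions $\cM(\bfv,\bfw)$ are called \emph{DKS type varieties}. Wang \cite{W} proved that the Weyl group of an ADE quiver acts on $\cM(\bfv,\bfw)$ when $\bfw=\bfC\bfv$, where $\bfC$ is the Cartan matrix. He also showed that this recovers the Gelfand--Graev action in the example of \cite{DKS}.

Wang starts from the reflection functors of \cite{CBH,L,M,N03} and adds the condition that a certain exact sequence has torsion $1$. This defines a reflection on an open set. To extend it, he deduces from theorems of Crawley-Boevey \cite{CB} and Nakajima \cite{N98} that the zero fibre of the moment map is a reduced and irreducible complete intersection. To prove the braid relation, he goes through Maffei's argument \cite{M} and computes the torsion of each sequence in it.

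Grantcharov and Slipper \cite{GS} recently carried this approach over to the type A dimension vectors of partial flags, where the Coxeter relations require signed torsions. Crawley-Boevey and Kimura \cite{CBK} proved braid relations for reflection functors with arbitrary deformation parameter. These hold up to isomorphism of representations and do not keep track of volume forms.

\subsection{Main results.}
We prove Wang's theorem by working with functions instead of points. The ADE hypothesis then plays no role.

\begin{theorem}[see Theorem~\ref{thm:main-re}]\label{thm:main}
Let $Q$ be a quiver without edge loops, and let $\bfw=\bfC\bfv$. The Weyl group of $Q$ acts on $\cM(\bfv,\bfw)$, and each simple reflection acts by the reflection functor of torsion $1$.
\end{theorem}

At a vertex there is an outgoing matrix $a$ and an incoming matrix $b$, with $ba$ equal to a scalar $\lambda$. The invariants are generated by the entries of $ab$ and the maximal minors of $a$ and $b$. The reflection sends $ab$ to $ab-\lambda$ and exchanges complementary minors, so it is regular from the start. For two adjacent vertices, it suffices to test the braid relation on functions of dominant degree. These have explicit generators, and the only nontrivial check is to find, for each minor $f$ among them, a function $f^\vee$ with
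\[
\sigma_lf=f,\qquad \sigma_kf^\vee=f^\vee,\qquad \sigma_kf=\pm\sigma_lf^\vee .
\]
Here $\sigma_k,\sigma_l$ are the two reflections. The sign does not have to be determined.

The proof uses the first fundamental theorem of invariant theory, reductivity, and the fact that a generically reduced complete intersection is reduced. The last fact is applied only at a single vertex. No result of \cite{W,M,CB,N98} is used.

Several of the ideas have earlier sources. The torsion condition is Wang's. Exchanging complementary minors is the castling transform of Sato and Kimura \cite{SK}, which Kac \cite{K} applied to semi-invariants of quivers. It is also the rule for baryons in Seiberg duality \cite{S}. Maffei \cite{M} used determinantal semi-invariants to construct reflections of Nakajima varieties. Passage to dominant degrees is used in \cite{GR} to prove that $\bC[\rT^*(G/U)]$ is finitely generated. For $\SL_3$, Jia \cite{J} gave coordinates that the Weyl group permutes, and he records a conjecture of Ginzburg and Kazhdan on such coordinates for general $G$. Our contribution is the direct proof of the Coxeter relations on generators. We do not treat the case $\bfw\ne\bfC\bfv$ studied in \cite{GS}.

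Wang's second theorem also has a short proof, in which both actions permute the roots of a polynomial.

\begin{theorem}[see Theorem~\ref{thm:main2-re}]\label{thm:main2}
Let $Q$ be of type $\mathrm{A}_n$, with $\bfv=(n,\dots,1)$ and $\bfw=(n+1,0,\dots,0)$. Let $G^{\ad}=\mathrm{PGL}_{n+1}$. The map $\cM(\bfv,\bfw)\to(\rT^*(G^{\ad}/U))_{\aff}$ induced by the isomorphism of \cite{DKS} intertwines the action of Theorem~\ref{thm:main} with the quasi-classical Gelfand--Graev action.
\end{theorem}

\subsection{An outline of the paper.}
Section~\ref{sec:quiver} fixes notation. Section~\ref{sec:dks} proves Theorem~\ref{thm:main}, and Section~\ref{sec:comp} proves Theorem~\ref{thm:main2}.

\section{Quiver varieties}\label{sec:quiver}

\subsection{}
We work over $\bC$. A scalar also denotes the corresponding scalar matrix, and $(x)_0$ is the trace-free part of a square matrix $x$. For an algebra $P$ and matrices $x,y,\dots$, we write $P[x,y,\dots]$ for the algebra generated by $P$ and their entries.

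\subsection{A review of quiver data.}
Let $Q$ be a finite quiver without edge loops, with vertex set $I$. An edge $h$ of the double quiver has a tail $\tl(h)$, a head $\hd(h)$ and a reverse $\bar h$. Put $\epsilon(h)=1$ for $h\in Q$ and $\epsilon(h)=-1$ otherwise. Let $\bfA_{kl}$ be the number of edges of $Q$ joining $k$ and $l$, and let $\bfC=2-\bfA$. The Weyl group $\bW$ has generators $s_k$, $k\in I$, and relations
\begin{subequations}\label{eq:cox}
\begin{align}
s_k^2&=1, \label{eq:cox1}\\
s_ks_l&=s_ls_k &&\text{if }\bfA_{kl}=0,\label{eq:cox2}\\
s_ks_ls_k&=s_ls_ks_l &&\text{if }\bfA_{kl}=1.\label{eq:cox3}
\end{align}
\end{subequations}
It acts on $\bC^I$ by $(s_k\zeta)_l=\zeta_l-\bfC_{kl}\zeta_k$.

Take vector spaces $V_k,W_k$ of dimensions $v_k,w_k$, with volume forms. We fix bases of volume one and regard linear maps as matrices. A point of the vector space $\bfM$ is a collection of maps
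\[
B_h:V_{\tl(h)}\to V_{\hd(h)},\qquad i_k:W_k\to V_k,\qquad j_k:V_k\to W_k .
\]
We call these maps \emph{arrows} and denote the whole collection by $B$. The arrows meeting $V_k$ are gathered into two matrices
\[
a_k=\bigl(j_k,(B_{\bar h})\bigr):V_k\to T_k,\qquad
b_k=\bigl(i_k,(\epsilon(h)B_h)\bigr):T_k\to V_k,\qquad
T_k=W_k\oplus\bigoplus_{\hd(h)=k}V_{\tl(h)} .
\]
The basis of $T_k$ is the union of the bases of its summands, in any fixed order. The moment map of $\prod_k\GL(V_k)$ has components $\mu_k=b_ka_k$.

We assume throughout that $\bfw=\bfC\bfv$, which says exactly that
\[
\dim T_k=2v_k\qquad\text{for all }k .
\]
If some $v_k=0$, then $\bfv$ and $\bfw$ vanish on the connected component of $k$. We discard such components and let their reflections act trivially. So all $v_k\geq1$.

\subsection{The first fundamental theorem.}
Let $\dim V=v\ge1$. For a matrix $x$ with source or target $V$, let $\Delta(x)$ denote the list of its $v\times v$ minors.

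\begin{lemma}\label{lm:fft}
Let $\GL(V)$ act rationally on a commutative algebra $\cA=P[a,b]$. Suppose that $P$ consists of invariants, and that the matrices $a,b$ transform as $ag^{-1},gb$. Use the centre of $\GL(V)$ to grade $\cA$, so that $P,a,b$ have degrees $0,1/v,-1/v$. Then
\[
\cA^{\SL(V)}=P[ab,\Delta(a),\Delta(b)],
\]
and every homogeneous $\SL(V)$-invariant of degree $\ge0$ lies in $P[ab,\Delta(a)]$.
\end{lemma}

\begin{proof}
When the entries of $a,b$ are independent variables over $P$, the equality is the first fundamental theorem for $\SL(V)$ \cite[Ch.~11, \S1.2]{P}. It passes to quotients by reductivity. For the last claim, a minor of $a$ times a minor of $b$ is a minor of $ab$. In a monomial of degree $\ge0$, every minor of $b$ can be paired off in this way.
\end{proof}

\section{DKS type varieties and their Weyl group action}\label{sec:dks}

\subsection{}
We first construct the reflection for one vertex, then transfer it to the quiver, and finally check the relations \eqref{eq:cox}.

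\subsection{DKS type varieties.}
The moment map $\mm$ of $\SL_{\bfv}=\prod_k\SL(V_k)$ has components $\mm_k=(\mu_k)_0$. Let $\cO$ be the quotient of $\bC[\bfM]$ by the entries of all the $\mm_k$. The \emph{DKS type variety} is
\[
\cM=\cM(\bfv,\bfw)=\Spec\cO^{\SL_{\bfv}},
\]
with quotient map $\pi:\mm^{-1}(0)\to\cM$. We do not need to know whether $\cO$ is reduced; an action on $\cM$ also gives one on the underlying reduced scheme.

In $\cO$ we have $b_ka_k=\lambda_k$, where $\lambda_k=\Tr(\mu_k)/v_k$. We grade $\cO$ by $\mathbb{Q}^I$, taking as $k$th degree the degree of Lemma~\ref{lm:fft} for $\GL(V_k)$. It is an integer on homogeneous $\SL(V_k)$-invariants.

\begin{definition}\label{def:refl}
Let $V,T$ be spaces with bases, of dimensions $v,2v$. Let $a:V\to T$ and $b:T\to V$ satisfy $ba=\lambda\in\bC$. A pair $(a',b')$ is a \emph{reflection} of $(a,b)$ if $b$ has a right inverse $\rho$ and
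\[
ba'=0,\qquad \det\begin{pmatrix}a'&\rho\end{pmatrix}=1,\qquad a'b'=ab-\lambda .
\]
Let $Z_k$ be the set of pairs $(B,B')\in\mm^{-1}(0)\times\bfM$ such that $B,B'$ agree on the arrows not meeting $V_k$, and $(a_k(B'),b_k(B'))$ is a reflection of $(a_k(B),b_k(B))$.
\end{definition}

The first two equations say that $0\to V\xrightarrow{a'}T\xrightarrow{b}V\to0$ is exact with torsion $1$. Thus $Z_k$ is the correspondence of \cite{W}. Here is the precise form of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:main-re}
There are automorphisms $S_k$ of $\cM$, $k\in I$, with the following properties.
\begin{enumerate}
\item[(1)] If $(B,B')\in Z_k$, then $B'\in\mm^{-1}(0)$ and $S_k(\pi(B))=\pi(B')$.
\item[(2)] $S_k$ transforms $(\lambda_l)_{l\in I}$ by $s_k$, and takes functions of degree $\theta$ to functions of degree $s_k\theta$.
\item[(3)] The $S_k$ satisfy the Coxeter relations \eqref{eq:cox}.
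\end{enumerate}
\end{theorem}

\begin{remark}
For an ADE quiver, the automorphisms of \cite{W} are characterized by (1), so the two actions are the same. For $\zeta\in\bC^I$ and $\theta\in\mathbb{Z}^I$, the Nakajima quiver variety is
\[
\mathfrak{M}_{\zeta,\theta}=\Proj\bigoplus_{m\ge0}\bigl(\bC[\cM]/(\lambda_l-\zeta_l:l\in I)\bigr)_{m\theta}.
\]
By (2), $S_k$ induces an isomorphism $\mathfrak{M}_{\zeta,\theta}\to\mathfrak{M}_{s_k\zeta,s_k\theta}$. By (1), it is the usual reflection functor wherever $b_k$ is surjective.
\end{remark}

\subsection{The case of one vertex.}
Let $V,T$ be as in Definition~\ref{def:refl}. Let $Y$ be the scheme of pairs $(a,b)$ with $(ba)_0=0$, and put $\lambda=\Tr(ba)/v$. Below, $\xi$ and $\eta$ range over all complex matrices of sizes $v\times2v$ and $2v\times v$.

\begin{proposition}\label{prop:one}
The algebra $\bC[Y]^{\SL(V)}$ has an involution $\sigma$ such that
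\begin{equation}\label{eq:sigma}
\sigma(ab)=ab-\lambda,\qquad
\sigma\det(\xi a)=\det\begin{pmatrix}\xi\\ b\end{pmatrix},\qquad
\sigma\det(b\eta)=\det\begin{pmatrix}a&\eta\end{pmatrix}.
\end{equation}
It commutes with $\SL(T)$ and sends $\lambda$ to $-\lambda$. If $(a',b')$ is a reflection of $(a,b)$, then $(a',b')\in Y$ and $(\sigma f)(a,b)=f(a',b')$ for all $f$.
\end{proposition}

\begin{proof}
We first show that $Y$ is reduced and that the locus $Y^\circ$ where $b$ is surjective is dense. Since $Y$ is cut out by $v^2-1$ equations in $\bC^{4v^2}$, every component has dimension at least $3v^2+1$. For surjective $b$ these equations are independent linear conditions on $a$, so $Y^\circ$ is smooth of dimension $3v^2+1$. If $b$ has rank $r<v$, then $ba=0$, and such pairs form a set of dimension
\[
r(3v-r)+v(2v-r)=3v^2-(v-r)^2 .
\]
Hence $Y^\circ$ is dense, and $Y$ is a generically smooth complete intersection. So it is reduced.

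Every $(a,b)\in Y^\circ$ has a reflection. Indeed, let $a'$ be a suitably scaled basis of $\ker b$. Since $b(ab-\lambda)=0$, the map $ab-\lambda$ factors through $a'$, which gives $b'$. For any reflection, the columns of $(a'\ \ \rho)$ form a basis of $T$ of volume one, and in this basis
\[
a'=\begin{pmatrix}1\\0\end{pmatrix},\qquad b=\begin{pmatrix}0&1\end{pmatrix},\qquad
a=\begin{pmatrix}x\\ \lambda\end{pmatrix},\qquad b'=\begin{pmatrix}-\lambda&x\end{pmatrix}
\]
for some $v\times v$ matrix $x$. We read off $b'a'=-\lambda$ and
\[
\det(\xi a')=\det\begin{pmatrix}\xi\\ b\end{pmatrix},\qquad
\det(b'\eta)=\det(x\eta_2-\lambda\eta_1)=\det\begin{pmatrix}x&\eta_1\\ \lambda&\eta_2\end{pmatrix}
=\det\begin{pmatrix}a&\eta\end{pmatrix},
\]
where $\eta_1,\eta_2$ are the two blocks of $\eta$.

By Lemma~\ref{lm:fft}, any invariant $f$ is a polynomial in the entries of $ab$ and the functions $\det(\xi a)$, $\det(b\eta)$. Define $\sigma f$ by substituting \eqref{eq:sigma} into this polynomial. By the identities just found, its value at $(a,b)\in Y^\circ$ is $f(a',b')$. As $Y$ is reduced and $Y^\circ$ is dense, $\sigma f$ does not depend on the chosen polynomial. Thus $\sigma$ is an algebra endomorphism with $\sigma\lambda=-\lambda$. It commutes with $\SL(T)$, because this group carries reflections to reflections.

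Clearly $\sigma^2(ab)=ab$. By \eqref{eq:sigma}, $\sigma$ interchanges the minor on the first $v$ rows of $a$ with the minor on the last $v$ columns of $b$. Every other minor is an $\SL(T)$-translate of one of these, up to sign. Hence $\sigma^2=1$.
\end{proof}

In particular, $\sigma$ sends each minor of $a$ to the minor of $b$ on the complementary indices, up to sign, and conversely.

\subsection{The definition of $S_k$.}\label{sub:sk}
Let $Y_k$ be the scheme $Y$ for $(V_k,T_k)$. Let $P_k$ be the polynomial ring in the entries of the arrows not meeting $V_k$. As $Q$ has no edge loops, $\bC[\bfM]=\bC[a_k,b_k]\otimes P_k$. For $l\ne k$ the entries of $\mm_l$ are $\SL(V_k)$-invariant, so reductivity gives
\begin{equation}\label{eq:quot}
\cO^{\SL(V_k)}=\bigl(\bC[Y_k]^{\SL(V_k)}\otimes P_k\bigr)\big/(\mm_l:l\ne k).
\end{equation}
An edge $h$ from $l$ to $k$ contributes $-\epsilon(h)B_{\bar h}B_h$ to $\mu_l$. This is minus a diagonal block of $a_kb_k$. The other terms of $\mu_l$ have entries in $P_k$. Therefore
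\begin{equation}\label{eq:mu}
(\sigma\otimes1)\mu_l=\mu_l+\bfA_{kl}\lambda_k\qquad(l\ne k).
\end{equation}
So $\sigma\otimes1$ fixes $\mm_l$ and descends to an involution $\sigma_k$ of $\cO^{\SL(V_k)}$. Since \eqref{eq:sigma} is polynomial in $\xi$ and $\eta$, it remains valid for $\sigma_k$ when $\xi,\eta$ have entries in $P_k$.

The groups $\SL(V_l)$, $l\ne k$, and all the groups $\SL(W_l)$ preserve $P_k$ and act on $Y_k$ through $\SL(T_k)$. Hence they commute with $\sigma_k$. In particular $\sigma_k$ preserves $\cO^{\SL_{\bfv}}$, and we define $S_k$ to be the corresponding automorphism of $\cM$.

\paragraph{Check (1).}
Let $(B,B')\in Z_k$. By Proposition~\ref{prop:one}, $\mm_k(B')=0$ and $F(B')=((\sigma\otimes1)F)(B)$ for all $F\in\bC[Y_k]^{\SL(V_k)}\otimes P_k$. Taking $F$ to be an entry of $\mm_l$ gives $B'\in\mm^{-1}(0)$. Taking $F$ to represent a function on $\cM$ gives $S_k(\pi(B))=\pi(B')$.

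\paragraph{Check (2).}
We have $\sigma_k\lambda_l=\lambda_l-\bfC_{kl}\lambda_k$ by \eqref{eq:mu} and $\sigma\lambda=-\lambda$. For the degrees it suffices to look at the generators of \eqref{eq:quot}. The variables of $P_k$ and the entries of $a_kb_k$ have $\theta_k=0$, and $\sigma_k$ preserves their degrees. A minor of $a_k$ with $m$ rows in copies of $V_l$ has $(\theta_k,\theta_l)=(1,-m/v_l)$. The complementary minor of $b_k$ has $(\theta_k,\theta_l)=(-1,\bfA_{kl}-m/v_l)$. These two degrees are exchanged by $s_k$. So the claim holds on all of $\cO^{\SL(V_k)}$.

\subsection{Coxeter relations \eqref{eq:cox1} and \eqref{eq:cox2}.}
We already know that $\sigma_k^2=1$. For the other relations, fix $k\ne l$ and put
\[
\cR=\cO^{\SL(V_k)\times\SL(V_l)} .
\]
Both $\sigma_k$ and $\sigma_l$ act on $\cR$, and we prove the relations on this larger algebra. Let $P_{kl}\subseteq\cR$ be generated by the entries of the arrows meeting neither $V_k$ nor $V_l$. Both involutions fix it pointwise.

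Suppose $\bfA_{kl}=0$. By Lemma~\ref{lm:fft}, applied at $k$ and then at $l$, the algebra $\cR$ is generated by $P_{kl}$ and the images of $\bC[Y_k]^{\SL(V_k)}$ and $\bC[Y_l]^{\SL(V_l)}$. Each involution preserves its own image and fixes the other pointwise. So the two involutions commute.

\subsection{Invariants of dominant degree.}
From now on $\bfA_{kl}=1$, and we may assume that the edge of $Q$ goes from $l$ to $k$. Write $T_k=R_k\oplus V_l$ and $T_l=R_l\oplus V_k$, so that
\[
a_k=\begin{pmatrix}c_k\\ \alpha\end{pmatrix},\qquad b_k=\begin{pmatrix}d_k&\beta\end{pmatrix},\qquad
a_l=\begin{pmatrix}c_l\\ \beta\end{pmatrix},\qquad b_l=\begin{pmatrix}d_l&-\alpha\end{pmatrix}.
\]
This may reorder the bases of $T_k$ and $T_l$, which only inserts signs in the determinants of \eqref{eq:sigma}. In $\cO$ we have
\begin{equation}\label{eq:rel}
\beta\alpha=\lambda_k-d_kc_k,\qquad \alpha\beta=d_lc_l-\lambda_l .
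\end{equation}
The space $R=R_k\oplus R_l$ has dimension $(2v_k-v_l)+(2v_l-v_k)=v_k+v_l$. Put
\[
X_k=\begin{pmatrix}c_k\\ c_l\alpha\end{pmatrix}:V_k\to R,\qquad
X_l=\begin{pmatrix}c_k\beta\\ c_l\end{pmatrix}:V_l\to R,
\]
\[
P=P_{kl}[\lambda_k,\ \lambda_l,\ c_kd_k,\ c_ld_l,\ c_l\alpha d_k,\ c_k\beta d_l].
\]
The elements of $P$ are invariant under $\GL(V_k)\times\GL(V_l)$. Let $\cR_{p,q}$ be the part of $\cR$ with $(\theta_k,\theta_l)=(p,q)$.

\begin{lemma}\label{lm:gen}
If $p,q\ge0$, then $\cR_{p,q}\subseteq P[\Delta(X_k),\Delta(X_l)]$.
\end{lemma}

\begin{proof}
Let $f\in\cR_{p,q}$. We apply Lemma~\ref{lm:fft} three times.

At the vertex $l$, since $q\ge0$, it gives $f\in P_{kl}[c_k,d_k,a_lb_l,a_l]$. Up to sign, the blocks of $a_lb_l$ are $c_ld_l$, $c_l\alpha$, $\beta d_l$ and $\beta\alpha$. Eliminating $\beta\alpha$ by \eqref{eq:rel}, we get
\[
f\in P[c_l][X_k,N],\qquad N=\begin{pmatrix}d_k&\beta d_l&\beta\end{pmatrix}.
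\]

At the vertex $k$, the algebra $P[c_l]$ consists of invariants and $p\ge0$. Hence $f$ lies in $P[c_l][X_kN,\Delta(X_k)]$. Here
\[
X_kN=\begin{pmatrix}c_kd_k&c_k\beta d_l&c_k\beta\\ c_l\alpha d_k&c_l\alpha\beta d_l&c_l\alpha\beta\end{pmatrix},
\]
and $c_l\alpha\beta=(c_ld_l-\lambda_l)c_l$ by \eqref{eq:rel}. So all the entries of $X_kN$ lie in $P[X_l]$, and $f\in P[\Delta(X_k)][X_l]$.

Finally, $P[\Delta(X_k)]$ consists of $\GL(V_l)$-invariants. Applying the lemma at $l$ again gives $f\in P[\Delta(X_k),\Delta(X_l)]$.
\end{proof}

\subsection{Coxeter relation \eqref{eq:cox3}.}

\begin{proposition}
If $\bfA_{kl}=1$, then $\sigma_k\sigma_l\sigma_k=\sigma_l\sigma_k\sigma_l$ on $\cR$.
\end{proposition}

\begin{proof}
Let $\mathcal F\subseteq\cR$ be the subalgebra on which the two sides agree, that is, the fixed algebra of $(\sigma_k\sigma_l)^3$.

\paragraph{Step 1: reduction to generators.}
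Each of $\sigma_k,\sigma_l$ conjugates $(\sigma_k\sigma_l)^3$ to its inverse, so each preserves $\mathcal F$. By \S\ref{sub:sk},
\[
\sigma_k\cR_{p,q}=\cR_{-p,\,p+q},\qquad \sigma_l\cR_{p,q}=\cR_{p+q,\,-q}.
\]
This is the action of the Weyl group of type $\mathrm{A}_2$ on its weight lattice, and every orbit meets the chamber $p,q\ge0$. By Lemma~\ref{lm:gen}, it therefore suffices to show that $\mathcal F$ contains $P$ and the minors of $X_k$ and $X_l$.

\paragraph{Step 2: the algebra $P$.}
The involution $\sigma_k$ fixes $c_l$ and $d_l$. It fixes the off-diagonal blocks $\alpha d_k$ and $c_k\beta$ of $a_kb_k$, and it sends $c_kd_k$ to $c_kd_k-\lambda_k$. The symmetric statements hold for $\sigma_l$. Hence both involutions fix
\[
c_l\alpha d_k,\qquad c_k\beta d_l,\qquad c_kd_k-\tfrac13(2\lambda_k+\lambda_l),\qquad c_ld_l-\tfrac13(\lambda_k+2\lambda_l).
\]
On $\lambda_k,\lambda_l$ they act as $s_k,s_l$, which satisfy the braid relation. So $P\subseteq\mathcal F$.

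\paragraph{Step 3: the minors.}
A minor $f$ of $X_k$ is given by a choice of $v_k$ basis vectors of $R$. Let $\xi_k,\xi_l$ be the coordinate projections of $R_k,R_l$ onto the chosen vectors. Let $\eta_k,\eta_l$ be the coordinate inclusions of the remaining vectors, of which there are $v_l$ in total. Then
\[
f=\det\begin{pmatrix}\xi_kc_k\\ \xi_lc_l\alpha\end{pmatrix},\qquad\text{and we put}\qquad
f^\vee=\det\begin{pmatrix}d_l\eta_l&-\alpha d_k\eta_k\end{pmatrix}\in\cR .
\]
Since $\sigma_l$ fixes $c_k$ and $c_l\alpha$, we have $\sigma_lf=f$. Since $\sigma_k$ fixes $d_l$ and $\alpha d_k$, we have $\sigma_kf^\vee=f^\vee$.

Now $f=\det(\xi a_k)$, where $\xi=\operatorname{diag}(\xi_k,\xi_lc_l)$ has entries in $P_k$. Likewise $f^\vee=\det(b_l\eta)$, where $\eta=\operatorname{diag}(\eta_l,d_k\eta_k)$ has entries in $P_l$. So \eqref{eq:sigma} gives
\[
\sigma_kf=\pm\det\begin{pmatrix}\xi_k&0\\ 0&\xi_lc_l\\ d_k&\beta\end{pmatrix},\qquad
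\sigma_lf^\vee=\pm\det\begin{pmatrix}c_l&\eta_l&0\\ \beta&0&d_k\eta_k\end{pmatrix}.
\]
Expand the first determinant along the rows of $\xi_k$ and the second along the columns of $\eta_l$. Up to sign, both become
\[
\det\begin{pmatrix}\xi_lc_l&0\\ \beta&d_k\eta_k\end{pmatrix}.
\]
Thus $\sigma_kf=\varepsilon\sigma_lf^\vee$ for some sign $\varepsilon$, and
\[
\sigma_k\sigma_l\sigma_kf=\varepsilon\sigma_kf^\vee=\varepsilon f^\vee=\sigma_l\sigma_kf=\sigma_l\sigma_k\sigma_lf .
\]
Hence $f\in\mathcal F$. Exchanging $k$ and $l$ in this step changes only signs, so the minors of $X_l$ also lie in $\mathcal F$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main-re}.

\section{The comparison of two Weyl group actions}\label{sec:comp}

\subsection{}
Let $G=\SL_{n+1}$. Let $\kb$ and $\bar\kb$ be the upper and lower triangular Borel subalgebras, and let $U$ be the upper unitriangular group, so that $\rT^*(G/U)=G\times_U\kb$. We recall the objects in Theorem~\ref{thm:main2}, normalized as in \cite[\S4]{W}, and then compute both actions on one family of points.

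\subsection{The isomorphism $\Xi$ and the Gelfand--Graev action.}
Put $V_k=\bC^{n+1-k}$ for $0\le k\le n+1$, where $V_0=W_1$ is the framing space. The arrows are $\beta_k:V_k\to V_{k+1}$ and $\alpha_k:V_{k+1}\to V_k$, with $\alpha_n=\beta_n=0$. For $1\le k\le n$ we take
\[
T_k=V_{k-1}\oplus V_{k+1}\ \text{(in this order)},\qquad
a_k=\begin{pmatrix}\alpha_{k-1}\\ \beta_k\end{pmatrix},\qquad
b_k=\begin{pmatrix}\beta_{k-1}&-\alpha_k\end{pmatrix}.
\]
By \cite[Theorem~7.18]{DKS} there is a $G$-equivariant isomorphism of varieties $\Xi:\cM\to(\rT^*(G/U))_{\aff}$. It sends $\pi(B)$ to $[1,(\alpha_0\beta_0)_0]$ whenever each $\beta_k$ is the projection that forgets the first coordinate. Let $\Xi^{\ad}$ be its composite with the natural map to $(\rT^*(G^{\ad}/U))_{\aff}$.

Let $t=(t_0,\dots,t_n)$ have distinct entries with sum zero. Let $y(t)\in\kb$ have diagonal $t$, ones on the superdiagonal, and zeros elsewhere. Every element of $\kb$ with diagonal $t$ is $U$-conjugate to $y(t)$. So the points $[g,y(t)]$ make up the regular semi-simple locus, which is open and dense.

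Ginzburg and Kazhdan \cite[\S\S4--5]{GK} identify this locus in $\rT^*(G^{\ad}/U)$ with a variety of triples $(\kb_-,\kb_+,x)$, where $\kb_\pm$ are Borel subalgebras and $x\in\kb_+$. For the standard pinning, $[g,y(t)]$ corresponds to $\operatorname{Ad}_g(\bar\kb,\kb,y(t))$. By definition, $s_k$ keeps $\kb_-$ and $x$, and replaces $\kb_+$ by the other Borel subalgebra containing $x$ whose flag differs only in dimension $k$. They prove that this action extends to the affinization. It commutes with $G$.

\subsection{The proof of Theorem~\ref{thm:main2}.}

\begin{theorem}\label{thm:main2-re}
For $1\le k\le n$ we have $\Xi^{\ad}\circ S_k=s_k\circ\Xi^{\ad}$.
\end{theorem}

\begin{proof}
Put $p_j=\prod_{i\ge j}(z-t_i)$, so that $p_{n+1}=1$. Identify $V_j$ with $\bC[z]/(p_j)$ by the basis $z^{n-j},\dots,z,1$. Let $\beta_j$ be reduction and let $\alpha_j$ be multiplication by $z-t_j$. This defines a point $B(t)\in\mm^{-1}(0)$ with $\lambda_j=t_j-t_{j-1}$. Let $t'$ be obtained from $t$ by exchanging $t_{k-1}$ and $t_k$. This changes only $p_k$.

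\paragraph{The quiver side.}
The points $B(t)$ and $B(t')$ agree on the arrows not meeting $V_k$. Their matrices at $k$ are, in terms of multiplication operators,
\[
a_k=\begin{pmatrix}z-t_{k-1}\\1\end{pmatrix},\quad b_k=\begin{pmatrix}1&t_k-z\end{pmatrix},\qquad
a'_k=\begin{pmatrix}z-t_k\\1\end{pmatrix},\quad b'_k=\begin{pmatrix}1&t_{k-1}-z\end{pmatrix}.
\]
Hence $b_ka_k'=0$ and $a_k'b_k'=a_kb_k-\lambda_k$. Let $d=\dim V_k$, and take the right inverse $\rho(z^i)=(z^i,0)$, $0\le i<d$, of $b_k$. Column operations reduce $(a_k'\ \ \rho)$ to the matrix with columns
\[
(z^d,0),\quad(0,z^{d-2}),\dots,(0,1),\quad(z^{d-1},0),\dots,(1,0),
\]
whose determinant is $(-1)^{d(d-1)}=1$. So $(B(t),B(t'))\in Z_k$, and $S_k(\pi(B(t)))=\pi(B(t'))$.

\paragraph{The Gelfand--Graev side.}
The basis $p_{j+1},\dots,p_{n+1}$ of $V_j$ differs from the monomial basis by a lower unitriangular matrix. Call this matrix $u(t)$ when $j=0$. In the new bases each $\beta_j$ forgets the first coordinate. Also $(\alpha_0\beta_0)_0$ is multiplication by $z$, which has matrix $y(t)$ because $zp_{i+1}=p_i+t_ip_{i+1}$. Therefore $\Xi(\pi(B(t)))=[u(t),y(t)]$.

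Since $u(t)$ normalizes $\bar\kb$, the corresponding triple is $(\bar\kb,\kb_t,x)$. Here $x$ is multiplication by $z$ on $\bC[z]/(p_0)$, and $\kb_t$ stabilizes the flag of ideals $(p_1)\subset\dots\subset(p_n)$. Passing from $t$ to $t'$ keeps $\bar\kb$ and $x$, and changes only the $k$-dimensional member of the flag. This is the action of $s_k$.

Thus the two sides of the theorem agree at every $\pi(B(t))$. Both are $G$-equivariant, and the $G$-orbits of these points fill a dense subset of $\cM$. So they agree everywhere.
\end{proof}

\end{document}
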